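# Convexity and an equivalence theorem for exact designs with correlated observations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Convex relaxations bound the performance of designs for regression with correlated errors, and exchange algorithms often come close to these bounds, but neither is known to approach the optimum. We consider Matérn errors of any smoothness and dimension on regions and grids, with or without a nugget, and Markov errors on the line. We prove that the information matrices of $n$-point designs form an asymptotically convex set. Moreover, one can move from any design towards any other by exchanging a bounded number of points. The bound does not depend on $n$, the regression functions, the number of candidate points or the condition number of the covariance matrix. This yields an equivalence theorem for exact designs, an arbitrarily tight upper performance bound, and a polynomial-time approximation scheme for all the usual criteria. A corresponding result holds for the average kriging variance.

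## 1 Introduction and motivation

Optimum design for uncorrelated observations rests on two facts. The attainable information matrices form a convex set, up to rounding, and a design that cannot be improved locally is globally optimal (Kiefer and Wolfowitz, 1960). With correlated errors, information is no longer additive over the design points, and in general both facts are lost.

The asymptotic theory of Sacks and Ylvisaker (1966) and its successors, such as Dette et al. (2016), treats special kernels, mostly on an interval. In practice one uses exchange heuristics going back to Brimkulov et al. (1980). Pázman et al. (2022) obtained a concave criterion by adding a virtual noise, and with it an equivalence theorem and an upper bound for all exact designs. Their theorem characterizes optimal measures in the perturbed model. It does not say how far the bound lies above the best exact design, or why exchange methods do so well.

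We show that the standard spatial models retain both classical facts, for the exact designs themselves. With $p$ parameters and a tolerance $\varepsilon$, there is a number $k$, polynomial in $p/\varepsilon$, such that every design which cannot be improved by exchanging $k$ points has efficiency at least $1-\varepsilon$. The regression functions and the sample size are arbitrary. We know of no earlier published guarantee of this kind for regression designs with spatially correlated errors.

## 2 Problem description and theory

### 2.1 The setup

Consider the model
$$y(x)=f(x)^\top\theta+e(x),\qquad x\in\mathcal X,\quad \theta\in\mathbb R^p .$$
The errors have mean zero and a known covariance kernel $C$, positive definite on every finite set. The design space $\mathcal X$ may be infinite; if it is finite, $N$ denotes its size. Nothing is assumed about $f$. Only second moments matter, so we may take $e$ to be Gaussian. We write $C_{W|I}$ for the covariance matrix of $e$ on $W$ given $e$ on $I$.

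A design is a finite set $T\subset\mathcal X$. Its information matrix is $M_T=F_T^\top C_T^{-1}F_T$, where $F_T$ has rows $f(x)^\top$, $x\in T$, and $M_\emptyset=0$. The symbol $\succeq$ denotes the Löwner ordering.

A criterion $\Phi$ is a nonnegative, increasing, concave and positively homogeneous function on the positive semidefinite matrices (Pukelsheim, 2006). This includes D-, A-, E- and c-optimality. Write $\Phi(T)=\Phi(M_T)$, and let $\Phi_n^*$ be its supremum over $n$-point designs. The efficiency of an $n$-point design $T$ is $\Phi(T)/\Phi^*_n$. A *$k$-exchange* of $T$ is a design $T'$ of the same size with $|T'\setminus T|\le k$.

### 2.2 Some techniques from the literature

The virtual noise relaxation requires $C\succeq\kappa I$ for some $\kappa>0$. It contains the sensor selection relaxation of Liu et al. (2016), as shown by Hainy et al. (2025). Without a nugget, the admissible $\kappa$ tends to zero as a grid is refined.

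For uncorrelated errors, guarantees for exchange algorithms are due to Madan et al. (2019) and Lau and Zhou (2022). Their proofs use the additivity of information.

For correlated errors and $p=1$, the problem is best subset selection, which is NP-hard (Natarajan, 1995). The guarantee of Das and Kempe (2011) for greedy selection is a constant factor that degrades with the small eigenvalues of the correlation matrix. Dynamic programming applies to covariances on a line and to matrices of bounded bandwidth or treewidth (Das and Kempe, 2008; Bhathena et al., 2026). Krause et al. (2008) obtain a factor close to $1-1/e$ for mutual information, by submodularity. Our criteria are not submodular.

The idea of analysing local search through a geometric separator comes from computational geometry (Mustafa and Ray, 2010; Chan and Har-Peled, 2012; Cohen-Addad et al., 2019). There a separator removes all interaction between the parts. Here it has to be replaced by the screening effect of spatial statistics (Stein, 2002). Schäfer et al. (2021) proved decay of conditional correlations for Green functions of elliptic operators, given homogeneously spread observations. We need a version that allows fractional smoothness, boundaries, nuggets and arbitrary additional observations.

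### 2.3 Screening

In place of the diagonal lower bound $C\succeq\kappa I$, we ask for a nearly exact block-diagonal lower bound after conditioning on a few points.

**Definition 1.** Let $A\ge1$ and $0<c\le1$. The kernel $C$ is *$(A,c)$-screened* on $\mathcal X$ if the following holds. For every real $m\ge1$ and every $U\subset\mathcal X$ with $|U|\le m$, there are a set $B\subset\mathcal X$ and a partition of $W=U\setminus B$ into blocks such that

1. the set $B$ and each block have at most $Am^{1-c}$ points;
2. for every finite $I$ with $B\subset I\subset\mathcal X\setminus W$,
$$C_{W|I}\succeq(1-Am^{-c})D_{W|I},\tag{1}$$
where $D_{W|I}$ is the block-diagonal part of $C_{W|I}$.

Our main example is the Matérn kernel with smoothness $\nu>0$ and nugget $\tau^2\ge0$:
$$C(x,x')=K(x-x')+\tau^2 1\{x=x'\},\qquad \hat K(\omega)\propto(1+|\omega|^2)^{-\nu-d/2}.\tag{2}$$
The range and any geometric anisotropy have been absorbed into the coordinates of $\mathbb R^d$. The exponential kernel is the case $\nu=1/2$.

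**Definition 2.** Let $0<\gamma\le1$ and $\Lambda\ge1$. A set $\mathcal X\subset\mathbb R^d$ is *$(\gamma,\Lambda)$-regular* if there is an $h\ge0$ such that

1. no closed ball of radius $h$ contains more than $\Lambda$ points of $\mathcal X$;
2. for $x\in\mathcal X$ and $h<t\le1$, the ball $B(x,t)$ contains a ball of radius $\gamma t$, each point of which has a point of $\mathcal X$ within distance $h$.

Convex bodies and bounded Lipschitz regions are regular, with $h=0$. So are grids in them, with constants that stay fixed when the grid is refined or the region is dilated. Every finite set is regular with $h=1$, where $\Lambda$ is the largest number of its points in a unit ball.

**Theorem 1.**

*(a) The covariance of a Gauss–Markov process is $(1,1/2)$-screened on every $\mathcal X\subset\mathbb R$ on which it is positive definite.*

*(b) The kernel (2) is $(A_0\Lambda,c)$-screened on every $(\gamma,\Lambda)$-regular set. The constants $A_0$ and $c$ depend only on $d$, $\nu$ and $\gamma$.*

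All proofs are in the appendix. Part (a) covers the triangular kernels of the classical literature. The constants in part (b) do not depend on $\tau$ or $h$.

### 2.4 Convexity and a design algorithm

By a *design measure* we mean a finitely supported probability measure $\xi$ on the $n$-point designs, and we put $M(\xi)=\sum_T\xi(T)M_T$. This matrix is linear in $\xi$, so classical convex theory applies. Part (b) of the next theorem shows that this relaxation costs almost nothing. Part (a) shows that convex combinations can be followed by small exchanges.

**Theorem 2.** *Let $C$ be $(A,c)$-screened and let $0<\varepsilon<1/2$. There are constants $K_0$ and $K_1$, depending only on $c$, such that the following holds for every $f$ and every integer*
$$k\ge K_0(Ap/\varepsilon)^{K_1}.\tag{3}$$

*(a) For any two $n$-point designs $T$ and $S$, there are a $k$-exchange $T'$ of $T$ and a number $t$ with $1/n\le t\le\min(1,k/n)$ such that*
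$$M_{T'}\succeq(1-t)M_T+t(1-\varepsilon)M_S.\tag{4}$$

*(b) If $n\ge2p^2k/\varepsilon$, then for every design measure $\xi$ there is an $n$-point design $T$ with $M_T\succeq(1-2\varepsilon)M(\xi)$.*

Inequality (4) involves no criterion, so it serves all criteria at once. Define
$$\Delta_k(T)=\sup\{\Phi(T')-\Phi(T):\ T'\text{ is a $k$-exchange of }T\}\ \ge0 .$$
On a finite design space we use the following algorithm. Start from any $n$-point design, singular or not. While $\Delta_k(T)>\varepsilon\Phi(T)/n$, replace $T$ by its best $k$-exchange.

### 2.5 Equivalence theorem

**Theorem 3.** *Under the assumptions of Theorem 2, every criterion and every $n$-point design $T$ satisfy*
$$\Phi(T)+\Delta_k(T)\ \le\ \Phi_n^*\ \le\ \frac{\Phi(T)+n\Delta_k(T)}{1-\varepsilon}.\tag{5}$$
*Thus an optimal design has $\Delta_k(T)=0$, and a design with $\Delta_k(T)=0$ has efficiency at least $1-\varepsilon$.*

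*If $\mathcal X$ is finite, the algorithm stops after $O\{n\log(1/\varepsilon)\}$ steps, using $N^{O(k)}$ arithmetic operations and evaluations of $\Phi$. Its output has efficiency at least $1-2\varepsilon$.*

**Remark 1.** The upper bound in (5) holds for a design obtained by any method, and requires only a search of its neighbourhood. At the output of the algorithm, it exceeds $\Phi_n^*$ by a factor of at most $(1+\varepsilon)/(1-\varepsilon)$. For fixed $p$, $A$ and $c$, we therefore have a polynomial-time approximation scheme that also certifies its result.

The same method applies to prediction with known mean. Let $Y_z$ be a measurable family of centred variables, jointly Gaussian with $e$. Let $\pi$ be a measure with $\int\operatorname{var}(Y_z)\,\pi(dz)<\infty$, and put
$$V(T)=\int\operatorname{var}\{Y_z\mid e(x),\,x\in T\}\,\pi(dz).$$
This covers the integrated kriging variance and the variance of Bayesian quadrature. Let $V_n^*$ be the infimum of $V$ over $n$-point designs. Let $\Delta_k^V(T)$ be the supremum of the decrease in $V$ over the $k$-exchanges of $T$.

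**Theorem 4.** *Let $C$ be $(A,c)$-screened, and let $k$ satisfy (3) with $p=1$. Then every $n$-point design $T$ satisfies*
$$V(T)\le V_n^*+\varepsilon V^*_{\lfloor n/2\rfloor}+n\Delta^V_k(T).$$

The error here is measured against the optimal variance and not against the prior variance. If halving the sample size increases the optimal variance by at most a bounded factor, locally optimal designs have relative error $O(\varepsilon)$, however small $V_n^*$ is.

## 3 Examples

### 3.1 General considerations

The following examples show that single exchanges do not suffice, that some assumption on $C$ is needed, and that exact optimization is hard. All have $p=1$.

### 3.2 Example 1: Brownian motion

Let $C(x,x')=\min(x,x')$. Then
$$M_T=\sum_i\frac{\{f(x_i)-f(x_{i-1})\}^2}{x_i-x_{i-1}},$$
where the design points are in increasing order and $x_0=f(x_0)=0$.

For even $n$ and small $\beta>0$, take $\mathcal X=\{1,\dots,n+1,\,n+1+\beta\}$. Let $f=1$ at $1,3,\dots,n-1$ and at $n+1+\beta$, and let $f=0$ elsewhere. The design $\{1,\dots,n\}$ has information $n$, and every single exchange reduces it. Any design containing the last two points has information at least $1/\beta$. So a design that is optimal under single exchanges can have arbitrarily low efficiency.

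### 3.3 Example 2: a covariance without screening

Let $\mathcal X$ consist of two mutually uncorrelated sets of $n$ points. On the first, let $C=I$ and $f=1$. On the second, let $C=I-(1-\beta)\mathbf 1\mathbf 1^\top/n$ and $f=1/n$.

Any $j<n$ points of the second set carry information at most $j/\{n(n-j)\}<1$, whereas all $n$ together carry $1/(n\beta)$. Hence no $(n-1)$-exchange improves the first set. Its efficiency is nevertheless $n^2\beta$ for small $\beta$.

### 3.4 Example 3: a constant mean in the plane

Let $f=1$ and $C(x,x')=\exp(-a|x-x'|)$. We show that attaining efficiency $1-N^{-10}$ is NP-hard, by adapting a construction of Clark et al. (1990).

The independent set problem is NP-hard for planar graphs of maximum degree three (Garey and Johnson, 1977). Such a graph can be drawn along the lines of a grid of polynomial size (Valiant, 1981). Magnify the drawing by 12 and place a candidate point at each integer point on it. On each edge, divide the middle ten units of one straight segment of length 12 into eleven equal steps instead.

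Every edge now has an even number of new vertices, so the independence number increases by half their total number. Adjacent points are at a distance in $[10/11,1]$. All other pairs are at distance at least $\sqrt2$.

Put $a=8\log N$ and $R=C_T-I$. Then
$$M_T=n-\mathbf 1^\top R\mathbf 1+\mathbf 1^\top R(I+R)^{-1}R\mathbf 1,$$
and the last term lies in $[0,2N^{-11}]$. So $M_T\ge n-N^{-9}$ if $T$ is an independent set, and $M_T<n-N^{-8}$ otherwise. This proves the claim.

In units of the range, these design spaces are $(1,1)$-regular. Unless P = NP, the running time in Theorem 3 therefore cannot be made polynomial in $1/\varepsilon$.

## 4 Discussion

For screened covariances, the exact design problem has the structure of Kiefer's theory, with exchanges of bounded size in the role of one-point corrections. The result is a structural one. We have not computed the constants in (3), and the proofs make them far too large for exhaustive $k$-exchanges in practice.

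Three questions remain open. The first is whether the polynomial dependence of $k$ on $\Lambda$ can be removed for strongly clustered candidate sets. The second is whether Gaussian and product kernels behave in the same way. The third is how small $k$ can be for smooth regression functions.

## References

Beck, J. and Fiala, T. (1981). "Integer-making" theorems. *Discrete Appl. Math.* 3, 1–8.

Bhathena, A., Fattahi, S., Gómez, A. and Küçükyavuz, S. (2026). Solving convex quadratic optimization with indicators over structured graphs. arXiv:2603.02103.

Brimkulov, U. N., Krug, G. K. and Savanov, V. L. (1980). Numerical construction of exact experimental designs when the measurements are correlated. *Zavodskaya Laboratoriya*.

Chan, T. M. and Har-Peled, S. (2012). Approximation algorithms for maximum independent set of pseudo-disks. *Discrete Comput. Geom.* 48, 373–392.

Clark, B. N., Colbourn, C. J. and Johnson, D. S. (1990). Unit disk graphs. *Discrete Math.* 86, 165–177.

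Cohen-Addad, V., Klein, P. N. and Mathieu, C. (2019). Local search yields approximation schemes for k-means and k-median in Euclidean and minor-free metrics. *SIAM J. Comput.* 48, 644–667.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* 34, 251–270.

Das, A. and Kempe, D. (2008). Algorithms for subset selection in linear regression. *Proc. STOC*.

Das, A. and Kempe, D. (2011). Submodular meets spectral. *Proc. ICML*.

Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2016). Optimal designs in regression with correlated errors. *Ann. Statist.* 44, 113–152.

Garey, M. R. and Johnson, D. S. (1977). The rectilinear Steiner tree problem is NP-complete. *SIAM J. Appl. Math.* 32, 826–834.

Hainy, M., Müller, W. G. and Pázman, A. (2025). Practical aspects of the virtual noise convex optimum design approach for correlated responses. arXiv:2504.17651.

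Har-Peled, S. (2011). A simple proof of the existence of a planar separator. arXiv:1105.0103.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. *Canad. J. Math.* 12, 363–366.

Krause, A., Singh, A. and Guestrin, C. (2008). Near-optimal sensor placements in Gaussian processes. *J. Mach. Learn. Res.* 9, 235–284.

Lau, L. C. and Zhou, H. (2022). A local search framework for experimental design. *SIAM J. Comput.* 51; arXiv:2010.15805.

Liu, S., Chepuri, S. P., Fardad, M., Maşazade, E., Leus, G. and Varshney, P. K. (2016). Sensor selection for estimation with correlated measurement noise. *IEEE Trans. Signal Process.* 64, 3509–3522.

Madan, V., Singh, M., Tantipongpipat, U. and Xie, W. (2019). Combinatorial algorithms for optimal design. *Proc. COLT*.

Mustafa, N. H. and Ray, S. (2010). Improved results on geometric hitting set problems. *Discrete Comput. Geom.* 44, 883–895.

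Natarajan, B. K. (1995). Sparse approximate solutions to linear systems. *SIAM J. Comput.* 24, 227–234.

Pázman, A., Hainy, M. and Müller, W. G. (2022). A convex approach to optimum design of experiments with correlated observations. *Electron. J. Statist.* 16; arXiv:2103.02989.

Pukelsheim, F. (2006). *Optimal Design of Experiments*. SIAM.

Sacks, J. and Ylvisaker, D. (1966). Designs for regression problems with correlated errors. *Ann. Math. Statist.* 37, 66–89.

Schäfer, F., Sullivan, T. J. and Owhadi, H. (2021). Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. *Multiscale Model. Simul.* 19, 688–730.

Stein, M. L. (2002). The screening effect in kriging. *Ann. Statist.* 30, 298–323.

Triebel, H. (1992). *Theory of Function Spaces II*. Birkhäuser.

Valiant, L. G. (1981). Universality considerations in VLSI circuits. *IEEE Trans. Comput.* 30, 135–140.

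# Appendix

## A.1 Proof of Theorem 1 on screening

For part (a), let $B$ contain every $\lceil\sqrt m\rceil$-th point of $U$, in increasing order, and let the blocks be the remaining runs. Given $e$ on $B$, the process is independent on the intervals into which $B$ divides the line. Further conditioning inside these intervals preserves independence. Hence $C_{W|I}=D_{W|I}$.

For part (b), the symbol $\lesssim$ hides constants depending only on $d,\nu,\gamma$. Put $s=\nu+d/2$ and $\ell=\lfloor s\rfloor$. Write $e$ as the sum of a Matérn field $Z$ and white noise. After multiplying $C$ by a constant, the reproducing kernel space of $Z$ is $H^s(\mathbb R^d)$, with
$$\|u\|^2=\int(1+|\omega|^2)^s|\hat u(\omega)|^2d\omega .$$
We write $|u|_{s,\Omega}$ for the Sobolev–Slobodeckij seminorm on $\Omega$, omitting $\Omega=\mathbb R^d$.

The covariance $K_I$ of $Z$ given $e$ on a finite set $I$ is the reproducing kernel of the space $H_I$ with norm
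$$\|u\|_I^2=\|u\|^2+\tau^{-2}\sum_{x\in I}u(x)^2 .$$
If $\tau=0$, then $H_I$ is instead the subspace of functions vanishing on $I$, with $\|u\|_I=\|u\|$.

Let $P\subset\mathcal X$ be finite and nonempty, and let $P(t)$ be its open $t$-neighbourhood. Fix $t_0,\delta>0$ and an integer $J\ge1$, and put $t_j=2^jt_0$. The next two lemmas assume the following, where $\vartheta=\vartheta(d,\nu,\gamma)<1/2$ is sufficiently small.

**(H)** We have $h\le\delta\le\vartheta t_0$ and $\tau^2(\delta/t_0)^d\le t_0^{2\nu}$. The set $I$ contains a $\delta$-separated set $\mathcal N$ which has a point within distance $\delta$ of every point of $\mathcal X\cap P(t_J)$.

### Lemma A1

*Under (H), every $u\in H_I$ satisfies*
$$\sum_{j<J}t_j^{-2s}\int_{P(3t_j)}u^2\lesssim\|u\|_I^2 .$$
*Moreover, $K_I(x,x)\lesssim t_0^{2\nu}$ for $x\in P$.*

*Proof.* The terms with $t_j>1$ sum to $\lesssim\|u\|^2$, and the second claim is trivial if $t_0>1$. So let $t=t_j\le1$ and $x\in P$.

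By regularity, $B(x,t)$ contains a ball of radius $\gamma t$ whose points all lie within $2\delta$ of $\mathcal N_x=\mathcal N\cap B(x,2t)$. Let $\varphi$ be a polynomial of degree at most $\ell$, and put $S=\sup_{B(x,4t)}|\varphi|$. By equivalence of norms in finite dimension, $S^2$ is $\lesssim$ the mean of $\varphi^2$ over the small ball, and $|\nabla\varphi|\lesssim S/t$ on $B(x,4t)$. Therefore
$$S^2\lesssim(\delta/t)^d\sum_{z\in\mathcal N_x}\varphi(z)^2+(\delta/t)^2S^2 .$$
For small $\vartheta$, the last term can be absorbed on the left. Put $E(x,t)=\inf_\varphi\sup_{B(x,4t)}|u-\varphi|$. Since $|\mathcal N_x|\lesssim(t/\delta)^d$, we obtain
$$\sup_{B(x,4t)}u^2\lesssim E(x,t)^2+(\delta/t)^d\sum_{z\in\mathcal N_x}u(z)^2.\tag{A1}$$

Fix $s'$ with $d/2<s'<s$. Split $u=u_1+u_2$ into the frequencies below and above $1/t$. The Bramble–Hilbert lemma for $u_1$ and Sobolev's inequality for $u_2$ give, with $\Omega=B(x,4t)$,
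$$t^dE(x,t)^2\lesssim t^{2\ell+2}|u_1|^2_{\ell+1,\Omega}+\int_\Omega u_2^2+t^{2s'}|u_2|^2_{s',\Omega}.$$
Let $x$ run through a maximal $t$-separated subset of $P$. The balls $B(x,4t)$ cover $P(3t)$ with bounded overlap, so
$$t^d\sum_xE(x,t)^2\lesssim\int\min\{(t|\omega|)^{2\ell+2},(t|\omega|)^{2s'}\}\,|\hat u|^2d\omega.\tag{A2}$$

Multiply (A2) by $t^{-2s}$ and sum over $t=t_j$. Because $s'<s<\ell+1$, the result is $\lesssim|u|_s^2$. By (H), the last term of (A1) contributes
$$\lesssim\sum_jt_j^{-2\nu}(\delta/t_j)^d\sum_{z\in I}u(z)^2\lesssim\|u\|_I^2 ;$$
it vanishes if $\tau=0$. This proves the first claim.

For a single $x$ and $t=t_0$, the same estimates give $u(x)^2\lesssim t_0^{2\nu}\|u\|_I^2$. This is the second claim. ∎

### Lemma A2

*There is a $b=b(d,\nu,\gamma)\in(0,1]$ such that, under (H),*
$$|K_I(\alpha,\beta)|\le2^{1-bJ}K_I(\alpha,\alpha)^{1/2}K_I(\beta,\beta)^{1/2}$$
*for all finitely supported signed measures $\alpha$ on $P$ and $\beta$ on $\mathbb R^d\setminus P(t_J)$.*

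*Proof.* We use the weighted argument of Combes and Thomas (1973). Choose smooth functions $0\le\chi_j\le1$, equal to 1 on $P(t_j)$ and to 0 outside $P(t_{j+1})$, whose derivatives of order $i$ are $O(t_j^{-i})$. Put
$$\theta_0=\chi_0,\qquad\theta_j=\chi_j-\chi_{j-1}\quad(0<j<J),\qquad\theta_J=1-\chi_{J-1},$$
and define
$$w=\sum_j2^{bj}\theta_j,\qquad\zeta_j=2^{bj}\theta_j/w .$$
The $\zeta_j$ form a partition of unity and obey the same derivative bounds, uniformly in $b\le1$.

For $u\in H_I$ put $u_j=\zeta_ju$ and
$$q_j^2=\|u_j\|_I^2+t_j^{-2s}\int u_j^2\quad(j<J),\qquad q_J=\|u_J\|_I .$$

*Step 1: almost orthogonality.* We claim that, for some $\rho=\rho(s)>0$,
$$|\langle u_i,u_j\rangle_I|\lesssim2^{-\rho|i-j|}q_iq_j.\tag{A3}$$
By the Cauchy–Schwarz inequality we may assume $j\ge i+3$. The supports are then at distance at least $t_j/4$, so the nugget term vanishes. If $s$ is an integer, the whole inner product vanishes.

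Otherwise let $\rho=s-\ell$. Inserting the heat kernel into $x^\rho=\text{const}\int_0^\infty(1-e^{-ax})a^{-1-\rho}da$ gives
$$(1+|\omega|^2)^\rho=1+\int(1-\cos\omega^\top y)\,\Pi(y)\,dy,\qquad0\le\Pi(y)\lesssim|y|^{-d-2\rho}.$$
Multiply this by the polynomial $(1+|\omega|^2)^\ell$. The term 1 and the part $|y|<t_j/4$ contribute nothing to $\langle u_i,u_j\rangle$, since they yield $H^\ell$ inner products of functions with disjoint supports.

The integral over $|y|\ge t_j/4$ is nonnegative, is $\lesssim t_j^{-2\rho}$, and is at most $(1+|\omega|^2)^\rho$. The inequalities of Cauchy–Schwarz and Hölder now give
$$|\langle u_i,u_j\rangle|\lesssim t_j^{-\rho}\,\|u_i\|^{\ell/s}\,\|u_i\|_{L^2}^{\rho/s}\,\|u_j\|\le(t_i/t_j)^\rho q_iq_j ,$$
which proves (A3).

*Step 2: stability.* We claim that
$$\sum_{j\le J}q_j^2\lesssim\|u\|_I^2.\tag{A4}$$
For $j<J$, let $\Omega_j$ be the $(t_j/4)$-neighbourhood of the support of $\zeta_j$. These sets have bounded overlap, and $\Omega_j\subset P(3t_j)$.

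The localization principle says that $\|v\|^2$ is comparable to $\sum_i\|\phi_iv\|^2$ for a smooth lattice partition of unity $(\phi_i)$ (Triebel, 1992, Section 2.4.7). Applying it after scaling $t_j$ to 1 gives
$$|u_j|_s^2\lesssim|u|_{s,\Omega_j}^2+t_j^{-2s}\int_{\Omega_j}u^2 .$$
The $L^2$ and nugget parts of $\|u_j\|_I^2$ are controlled by $\sum_j\zeta_j^2\le1$. Hence Lemma A1 gives $\sum_{j<J}q_j^2\lesssim\|u\|_I^2$. Finally, $u_J=u-\sum_{j<J}u_j$, so (A3) bounds $q_J$ as well.

*Step 3: decay.* Let $g\in H_I$ represent $\alpha$, so that $\|g\|_I^2=K_I(\alpha,\alpha)$ and $\beta(g)=K_I(\alpha,\beta)$. Take $u=wg$. Then $g=\sum_i2^{-bi}u_i$, and $\sum_j2^{bj}u_j$ agrees with $u$ on $P$. Therefore
$$\alpha(u)=\sum_{i,j}2^{b(j-i)}\langle u_i,u_j\rangle_I .$$
For $b\le\rho/2$, (A3) and (A4) show that this differs from $\|u\|_I^2$ by $\lesssim b\|u\|_I^2$.

Fix $b$ so small that $\alpha(u)\ge\|u\|_I^2/2$. Since $\alpha(u)\le\|g\|_I\|u\|_I$, we get $\|u\|_I\le2\|g\|_I$. Outside $P(t_J)$ we have $w=2^{bJ}$, so
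$$|\beta(g)|=2^{-bJ}|\beta(u)|\le2^{1-bJ}K_I(\beta,\beta)^{1/2}\|g\|_I .\qquad∎$$

### Proof of Theorem 1(b)

Put
$$D=2+2/b,\qquad c=1/(dD+4),\qquad L=\lfloor m^c\rfloor .$$
If $L<A_1\Lambda$, for a large constant $A_1=A_1(d,\nu,\gamma)$, take $B=U$. So assume $L\ge A_1\Lambda$. Define $\lambda$ and $r_0\ge0$ by
$$\lambda=L^{dD+2}/m\le L^{-2},\qquad(r_0/L^D)^{2\nu}=\tau^2\lambda .$$

*Construction.* We remove pieces from $U$ by repeated use of a ring separator (cf. Har-Peled, 2011). Let $U'$ be the set of points that remain. If $|U'|<m/L$, it forms one last piece, which is a single block.

Otherwise, choose a smallest closed ball that is centred at a point $x_0\in U'$ and contains at least $m/L$ points of $U'$. Let $r'$ be its radius, and put $r=\max(r',r_0)$. Divide $\{r<|x-x_0|\le2r\}$ into $L^2$ shells of equal width. One of them contains at most $m/L^2$ points of $U'$.

Put the points of that shell into $B$. Let the piece $P$ consist of the points of $U'$ enclosed by the shell, and remove both sets from $U'$. Also put into $B$ a maximal $\delta$-separated subset $\mathcal N$ of $\mathcal X\cap B(x_0,3r)$, where $\delta=r(L^2/m)^{1/d}$.

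There are at most $L$ such rounds, and each adds $\lesssim m/L^2$ points to $B$. Hence $|B|\lesssim m/L$.

*Different pieces.* In a given round, take $t_0=r/L^D$, and let $J$ be maximal with $t_J\le r/L^2$. We check (H) for any finite $I\supset B$.

- We have $(\delta/t_0)^d=\lambda\le\vartheta^d$.
- The inequality $r\ge r_0$ gives $\tau^2\lambda\le t_0^{2\nu}$.
- If $h>0$, counting the points in the ball gives $m/L\lesssim\Lambda(1+r/h)^d$. Since $L\ge A_1\Lambda$, this implies $\delta\ge h$.
- Finally, $P(t_J)\subset B(x_0,3r)$.

All later pieces lie outside $P(t_J)$, and $2^{-bJ}\lesssim L^{-2}$. By Lemma A2, linear combinations of $Z$ on two different pieces have conditional correlation $\lesssim L^{-2}$. The same holds for $e$ on the pieces with $B$ removed, because the nugget only increases the variances. There are at most $L+1$ pieces. Thus $C_{W|I}$ dominates $1-O(1/L)$ times its block-diagonal part with respect to the pieces.

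*Blocks.* Suppose $r=r'$. Then $P$ is covered by boundedly many balls of radius $r/2$ centred in $U'$, each containing fewer than $m/L$ points of $U'$. Hence $|P|\lesssim m/L$, and we make $P\setminus B$ one block.

Suppose instead that $r=r_0>r'$. Then we split $P\setminus B$ into single points. Lemma A1 gives $K_I(x,x)\lesssim\tau^2\lambda\le\tau^2L^{-2}$ on $P$. The conditional covariance matrix of $e$ on $P\setminus B$ is at least $\tau^2$ times the identity, and hence at least $1-O(L^{-2})$ times its diagonal.

Both conditions of Definition 1 follow. ∎

## A.2 Proof of Theorem 2 on convexity

A *weight* is a finitely supported map $\mu:\mathcal X\to\mathbb R^p$, viewed as a matrix with rows indexed by $\mathcal X$. Let $F$ have rows $f(x)^\top$, and put
$$Q(\mu)=\mu^\top C\mu,\qquad\Psi(\mu)=\mu^\top F+F^\top\mu-Q(\mu).$$
Let $\mu_T=C_T^{-1}F_T$, extended by zero. If $\mu$ is supported on $T$, then
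$$\Psi(\mu)=M_T-Q(\mu-\mu_T)\preceq M_T .$$

Fix $T$ and write $\Psi(\mu_T+\sigma)=M_T+G(\sigma)-Q(\sigma)$, where $G$ is linear in $\sigma$ and takes symmetric values.

A *move* consists of finite sets $U^+\subset\mathcal X\setminus T$ and $U^-\subset T$, together with a weight $\sigma$ supported on $T\cup U^+$ such that $\mu_T+\sigma=0$ on $U^-$. Its *size* is $|U^+|+|U^-|$, and its *surplus* is $|U^+|-|U^-|$. The resulting design $T'=(T\setminus U^-)\cup U^+$ supports $\mu_T+\sigma$, so
$$M_{T'}\succeq M_T+G(\sigma)-Q(\sigma).\tag{A5}$$

### Lemma A3: the halving lemma

*Let $\eta=\eta(m)=9Ap^2m^{-c/2}\le1$. For each move of size at most $m$ there is a move, with weight $\sigma'$, such that*
$$G(\sigma')=\tfrac12G(\sigma),\qquad Q(\sigma')\preceq\tfrac12(1+\eta)Q(\sigma).$$
*Its size and its surplus each exceed half of the original value by at most $\eta m$.*

*Proof.* Apply Definition 1 to $U=U^+\cup U^-$, obtaining $B$ and blocks $R_a$. Put $I=(T\setminus U^-)\cup B$ and $\eta_0=Am^{-c}\le1/9$. The weight $\sigma$ is supported on the disjoint union of $I$ and $W=U\setminus B$.

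Let $\sigma_a$ equal $\sigma$ on $R_a$ and vanish outside $R_a\cup I$. Choose its values on $I$ so that $\sigma_a^\top e$ is uncorrelated with $e$ on $I$. For real coefficients $\lambda=(\lambda_a)$, put $\sigma_\lambda=\sum_a\lambda_a\sigma_a$. By (1),
$$E(\lambda)=Q(\sigma_\lambda)-(1-\eta_0)\sum_a\lambda_a^2Q(\sigma_a)\succeq0 .$$
This is a quadratic form in $\lambda$, and its value at the $a$-th unit vector is $\eta_0Q(\sigma_a)$. Conditioning reduces covariance, so
$$Q(\sigma)\succeq Q\Big(\sum_a\sigma_a\Big)\succeq(1-\eta_0)\sum_aQ(\sigma_a).\tag{A6}$$

*Choice of coefficients.* Consider the homogeneous linear equations
$$G(\sigma_\lambda)=0,\qquad\sigma^\top C\sigma_\lambda+\sigma_\lambda^\top C\sigma=0,\qquad\sum_a\lambda_a|R_a\cap U^\pm|=0.\tag{A7}$$
They amount to $p(p+1)+2\le4p^2$ scalar equations.

Order the blocks by decreasing size, and form consecutive groups of $g=\lceil m^{c/2}\rceil$ blocks; the last group may be smaller. For each group, consider the solutions of (A7) that are supported on the group and satisfy $|\lambda_a|\le1$. Take a vertex of this polytope, as in Beck and Fiala (1981). At most $4p^2$ of its coordinates in the group differ from $\pm1$. Call the corresponding blocks *fractional*.

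The largest block of a group is no larger than the average block of the preceding group. So the fractional blocks contain at most $4p^2(Am^{1-c}+m/g)$ points in total. Together with $B$, they contain at most $\eta m$ points.

Multiply the vertices by independent random signs, and add them to obtain $\lambda$. Then (A7) holds. The cross terms between groups have mean zero, so convexity of $E$ and (A6) give
$$\mathbb E\,E(\lambda)\preceq g\eta_0\sum_aQ(\sigma_a)\preceq3Am^{-c/2}Q(\sigma).$$
In particular, every realization of $E(\lambda)$ vanishes on the kernel of $Q(\sigma)$. Take the trace against the pseudoinverse of $Q(\sigma)$. This shows that some realization satisfies
$$E(\lambda)\preceq3Apm^{-c/2}Q(\sigma)\preceq\eta Q(\sigma).$$
For this realization, (A6) gives $Q(\sigma_\lambda)\preceq(1+\eta)Q(\sigma)$.

*The new move.* Put $\sigma'=(\sigma+\sigma_\lambda)/2$. By (A7),
$$G(\sigma')=\tfrac12G(\sigma),\qquad Q(\sigma')=\tfrac14\{Q(\sigma)+Q(\sigma_\lambda)\},$$
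which gives the two matrix statements. On $R_a$ we have $\sigma'=(1+\lambda_a)\sigma/2$. Hence $\sigma'$ forms a move with the sets
$$U'^+=(B\setminus T)\cup\bigcup_{\lambda_a>-1}(R_a\cap U^+),\qquad U'^-=\bigcup_{\lambda_a=1}(R_a\cap U^-).$$

Let $n^\pm$ count the points of $U^\pm$ in fractional blocks. The last equations in (A7) give
$$|U'^+|\le\tfrac12|U^+|+|B\setminus T|+n^+,\qquad\tfrac12|U^-\setminus B|-n^-\le|U'^-|\le\tfrac12|U^-| .$$
The bounds on size and surplus follow. ∎

### Lemma A4

*Let $0<\delta<1$. There is a number $k_0\ge4$, at most a constant depending on $c$ times $(Ap^2/\delta)^{2/c}$, with the following property. Let $T$ and $S$ be designs with $|T\triangle S|\le v$. Let $t=2^{-j}$, with an integer $j\ge0$, satisfy $tv\ge k_0$. Then there is a design $T'$ with*
$$|T'\triangle T|\le2tv,\qquad|T'|\le|T|+t(|S|-|T|+\delta v),$$
$$M_{T'}\succeq M_T+t\{M_S-M_T-\delta\,Q(\mu_S-\mu_T)\}.\tag{A8}$$

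*Proof.* Choose $k_0$ so that $\sum_{l\ge0}\eta(2^lk_0)\le\delta/4$. Start with the move
$$\sigma_0=\mu_S-\mu_T,\qquad U^+=S\setminus T,\qquad U^-=T\setminus S,$$
for which $G(\sigma_0)-Q(\sigma_0)=M_S-M_T$.

Apply Lemma A3 successively with $m_i=2^{1-i}v$, for $i=0,\dots,j-1$. By induction, $2^i$ times the size after $i$ steps is at most
$$v+\sum_{l<i}2^{l+1}\eta(m_l)m_l=v+4v\sum_{l<i}\eta(m_l)\le(1+\delta)v .$$
So the size is at most $m_i$, and each application is justified. In the same way, $2^j$ times the final surplus is at most $|S|-|T|+\delta v$.

The final weight $\sigma$ satisfies $G(\sigma)=tG(\sigma_0)$ and
$$Q(\sigma)\preceq te^{\delta/4}Q(\sigma_0)\preceq t(1+\delta)Q(\sigma_0).$$
Now apply (A5). ∎

### Proof of Theorem 2

(a) Put $\delta=\varepsilon/32$, and choose the constants in (3) so that $k\ge k_0/\delta$. If $n\le k$, take $T'=S$ and $t=1$. So let $n>k$.

First we shrink $S$. Apply Lemma A4 from $S$ towards $\emptyset$, with $v=n$ and a dyadic step in $[4\delta,8\delta)$. Since $Q(\mu_S)=M_S$, we obtain a design $S'$ with
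$$|S'|\le(1-2\delta)n,\qquad M_{S'}\succeq(1-9\delta)M_S .$$

Next apply Lemma A4 from $T$ towards $S'$, with $v=2n$ and a dyadic step $t_1$ such that $k_0\le2nt_1<2k_0$. The resulting design $T'$ has at most $n$ points, and $|T'\triangle T|\le4k_0\le k$. Fill it up to $n$ points from $T$, which can only increase its information.

Since $Q(\mu_{S'}-\mu_T)\preceq2M_{S'}+2M_T$, (A8) gives
$$M_{T'}\succeq\{1-t_1(1+2\delta)\}M_T+t_1(1-2\delta)(1-9\delta)M_S .$$
This implies (4) with $t=t_1(1+2\delta)\in[1/n,k/n]$.

(b) By Carathéodory's theorem, we may assume that $\xi$ has positive weights $w_i$ on designs $S_1,\dots,S_r$, with $r\le2p^2$. Start from $S_1$. For $i=2,\dots,r$, apply (4) repeatedly towards $S_i$. Stop as soon as the product $\varrho$ of the factors $1-t$ used in this stage is at most
$$\varrho_i=1-w_i/(w_1+\dots+w_i).$$
At that moment $\varrho\ge(1-k/n)\varrho_i$ and $1-\varrho\ge1-\varrho_i$.

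By induction, the design after stage $i$ satisfies
$$M_T\succeq(1-\varepsilon)(1-k/n)^{i-1}\,\frac{\sum_{l\le i}w_lM_{S_l}}{\sum_{l\le i}w_l}.$$
Finally, $(1-k/n)^r\ge1-\varepsilon$. ∎

## A.3 Proof of the equivalence theorems (Theorems 3 and 4)

### Proof of Theorem 3

The left inequality in (5) is immediate. For any $n$-point design $S$, inequality (4) and the properties of $\Phi$ give
$$\Delta_k(T)\ge t\{(1-\varepsilon)\Phi(S)-\Phi(T)\}.$$
Since $t\ge1/n$ and $\Delta_k(T)\ge0$, the right inequality follows.

By (5), each step of the algorithm multiplies the gap $(1-\varepsilon)\Phi_n^*-\Phi(T)$, while it is positive, by at most $1-1/n$. After $\lceil n\log(1/\varepsilon)\rceil$ steps, the efficiency is therefore at least $(1-\varepsilon)^2$. Each further step multiplies $\Phi(T)$ by more than $1+\varepsilon/n$, so only $O(n)$ further steps are possible.

Each step examines at most $(N+1)^{2k}$ designs. At termination, (5) gives efficiency at least $(1-\varepsilon)/(1+\varepsilon)\ge1-2\varepsilon$. ∎

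### Proof of Theorem 4

Put $f_z(x)=\operatorname{cov}\{Y_z,e(x)\}$. Let the weights take values in $L^2(\pi)$, and integrate the scalar quantities $M_T$, $Q$ and $G$ over $z$. Then $M_T=V(\emptyset)-V(T)$. The system (A7) consists of four equations, and the proofs of Lemmas A3 and A4 apply with $p=1$.

The quantity $Q(\mu_S-\mu_T)$ is now the integrated mean squared difference of two predictors of $Y_z$. It is therefore at most $2V(S)+2V(T)$, and (A8) becomes
$$V(T')\le V(T)+t\{(1+2\delta)V(S)-(1-2\delta)V(T)\}.\tag{A9}$$

Again put $\delta=\varepsilon/32$. The case $n\le k$ is trivial, so let $n>k$. Let $S$ and $S^\circ$ be any designs with $n$ and $\lfloor n/2\rfloor$ points.

Apply Lemma A4 from $S$ towards $S^\circ$, with $v=2n$ and a dyadic step in $[8\delta,16\delta)$. This gives a design $S'$ with
$$|S'|\le(1-2\delta)n,\qquad V(S')\le V(S)+17\delta V(S^\circ).$$

Now move from $T$ towards $S'$ with the step $t_1$ from the proof of Theorem 2. The result, filled up to $n$ points, is a $k$-exchange of $T$. We have $t_1(1-2\delta)\ge1/n$ and $(1+2\delta)/(1-2\delta)\le1+5\delta$, so (A9) yields
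$$V(T)-n\Delta_k^V(T)\le(1+5\delta)\{V(S)+17\delta V(S^\circ)\}.$$
Take the infimum over $S$ and $S^\circ$, and use $V_n^*\le V^*_{\lfloor n/2\rfloor}$. The right side is then at most
$$V_n^*+25\delta V^*_{\lfloor n/2\rfloor}\le V_n^*+\varepsilon V^*_{\lfloor n/2\rfloor}.\qquad∎$$
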